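\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A disproof of the Gawron--Miska--Ulas sign conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We disprove the conjecture of Gawron, Miska, and Ulas that the coefficients of the powers of the Thue--Morse product follow a sign pattern modulo three. For every exponent $m\ge2$, each sign is taken by half of the coefficients in every arithmetic progression. The error term saves a power and is uniform in the progression and in the position of the interval. The coefficients with prime index are also equally divided between the two signs. These results extend theorems of Gelfond and of Mauduit and Rivat from the Thue--Morse sequence to all of its convolution powers. We further obtain a Gaussian law for the logarithmic size of the coefficients, jointly with their signs. Two unipotent elements give contraction for the digit matrices in every dimension. A telescoping identity then rules out an invariant sign, and two differencing steps handle the primes.
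\end{abstract}

\section{Introduction and main results}

The roots of unity at which a product is largest often impose a periodic pattern on the signs of its coefficients. The best-known instance is the first Borwein conjecture \cite{Andrews}, proved by Wang \cite{Wang}, where the period is three. The Thue--Morse product also has its maximal rate of growth at the primitive cube roots of unity \cite{Gelfond}. Gawron, Miska, and Ulas \cite{GMU} studied its powers and conjectured a sign pattern modulo three for their coefficients. We show that no power has a periodic sign pattern, to any modulus, even after a set of density zero is discarded.

For an integer $m\ge1$, put
\begin{equation}\label{eq:product}
 \prod_{k=0}^{\infty}\bigl(1-z^{2^k}\bigr)^m=\sum_{n=0}^{\infty}t_m(n)z^n .
\end{equation}
Then $t_1$ is the Thue--Morse sequence, and $t_2$ begins
\[
 1,\,-2,\,-1,\quad 4,\,-3,\,2,\quad 3,\,-8,\,1,\quad 6,\,-1,\,-4,\quad 5,\,-6,\,-5,\quad 16,\ \ldots.
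\]
No three consecutive terms of $t_2$ have the same sign \cite[Theorem 3.22]{GMU}. Yu, Lei, and Hong \cite{YLH} recently proved the conjecture from \cite{GMU} that $t_m$ is unbounded for $m\ge2$, and Shen \cite{Shen} has studied its $2$-adic valuations. The sign conjecture of \cite{GMU} predicts that
\begin{equation}\label{eq:conjecture}
 \sgn t_m(3n+j)=(-1)^j\qquad(j=0,1)
\end{equation}
outside a negligible set of $n$. We take ``negligible'' in the weak sense of density zero, and consider each $m\ge2$ separately. By the following theorem, the exceptional set always has density exactly one half. We write $e(\theta)=\exp(2\pi i\theta)$ and $\sgn0=0$. All constants, including implied ones, may depend on $m$.

\begin{theorem}\label{thm:main}
For every $m\ge2$ there is $\delta>0$ such that, for every set $I$ of $N$ consecutive nonnegative integers and every real $\theta$,
\begin{equation}\label{eq:main-fourier}
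 \sum_{n\in I}e(n\theta)\sgn t_m(n)\ll N^{1-\delta},\qquad
 \#\{n\in I:t_m(n)=0\}\ll N^{1-\delta}.
\end{equation}
In particular, for either sign and uniformly in $q\ge1$ and $r$,
\begin{equation}\label{eq:main-count}
 \#\{n\in I:\ n\equiv r\ (\mathrm{mod}\ q),\ \pm t_m(n)>0\}
 =\frac{N}{2q}+O(N^{1-\delta}).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:primes}
Let $\Lambda$ be the von Mangoldt function. For every $m\ge2$ there is $\delta'>0$ such that, uniformly in $\theta$,
\begin{equation}\label{eq:prime-sum}
 \sum_{n\le N}\Lambda(n)e(n\theta)\sgn t_m(n)\ll N^{1-\delta'}.
\end{equation}
Among the $\pi(N;q,r)$ primes $p\le N$ with $p\equiv r\pmod q$, each sign of $t_m(p)$ occurs $\frac12\pi(N;q,r)+O(N^{1-\delta'})$ times.
\end{theorem}

\begin{theorem}\label{thm:size}
For every $m\ge2$ there are constants $\gamma_m>(m-1)/2$ and $\sigma_m>0$ such that, for either sign and all fixed $q\ge1$, $r$, and $y\in\R$,
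\begin{equation}\label{eq:size}
 \lim_{N\to\infty}\frac1N\#\Bigl\{n<N:\ n\equiv r\ (\mathrm{mod}\ q),\
 \pm t_m(n)>N^{\gamma_m}\mathrm e^{y\sigma_m\sqrt{\log N}}\Bigr\}
 =\frac1{2q}\int_y^\infty\frac{\mathrm e^{-s^2/2}}{\sqrt{2\pi}}\,ds .
\end{equation}
\end{theorem}

For $m=1$, Theorem~\ref{thm:main} goes back to Gelfond \cite{Gelfond}, and Theorem~\ref{thm:primes} is due to Mauduit and Rivat \cite{MR1}. Theorem~\ref{thm:size} strengthens the unboundedness theorem of \cite{YLH}: each of the inequalities $\pm t_m(n)>n^{(m-1)/2}$ holds on a set of density one half.

Zero coefficients must be allowed for. The identities $t_3(2)=0$ and $t_3(4n+3)=8t_3(n)$ give
\[
 t_3(3\cdot4^k-1)=0\qquad(k\ge0).
\]
For general $m$ we prove only that zeros are rare, and we do not decide whether they occur.

The proof reads the coefficients from a product of two fixed matrices, with one factor for each binary digit. Bettin, Drappeau, and Spiegelhofer \cite{BDS} used random matrix products in this way to find the size distribution of the Stern sequence. Signs require the action on the sphere, where the existence of an invariant cone is the basic obstruction; see Guivarc'h and Le Page \cite{GL}. In our setting, a persistent correlation with any frequency would confine a long block of coefficient vectors to one orthant. This is impossible, because the vanishing of $1-z$ at $z=1$ makes the sum of such a block telescope.

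Section~\ref{sec:matrices} constructs the matrices and states the results on random products that we use. Section~\ref{sec:twisted} proves exponential decay for the twisted averages, uniformly in the frequency. Section~\ref{sec:bilinear} estimates bilinear sums by the double differencing method of Mauduit and Rivat \cite{MR2}, with their carry condition replaced by a factorization valid for most integers. Section~\ref{sec:completion} deduces the three theorems.

\section{The digit matrices and the two unipotents}\label{sec:matrices}

Fix $m\ge2$, and put $t_m(n)=0$ for $n<0$. For a sequence $u$ on $\mathbb Z$, define
\begin{equation}\label{eq:subdivision}
 (\mathsf Su)(n)=(-1)^n\sum_k\binom m{n-2k}u(k),\qquad
 V_u(n)=\bigl(u(n-i)\bigr)_{0\le i<m}\in\R^m .
\end{equation}
On generating functions, $\mathsf S$ sends $u(z)$ to $(1-z)^mu(z^2)$. Hence $\mathsf St_m=t_m$. For $1-m\le n\le1$, the sum in \eqref{eq:subdivision} involves only $1-m\le k\le0$. There are therefore $m\times m$ matrices $A_0,A_1$ with
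\begin{equation}\label{eq:digit-step}
 V_{\mathsf Su}(2n+\epsilon)=A_\epsilon V_u(n)\qquad(n\in\mathbb Z,\ \epsilon=0,1).
\end{equation}
For $a=\sum_{j<k}\epsilon_j2^j$ with $\epsilon_j\in\{0,1\}$, set $M_k(a)=A_{\epsilon_0}A_{\epsilon_1}\cdots A_{\epsilon_{k-1}}$. Writing $V=V_{t_m}$, we obtain
\begin{equation}\label{eq:block}
 V(2^kh+a)=M_k(a)V(h)\qquad(h\ge0,\ 0\le a<2^k).
\end{equation}
The symbols $\E$ and $\Prob$ refer to a uniformly chosen $a$. Thus $M_k$ is a product of $k$ independent factors.

Identify $\R^m$ with the polynomials of degree less than $m$, through their values at $0,-1,\ldots,1-m$. Let $D=\operatorname{diag}((-1)^i)_{0\le i<m}$, and define
\begin{equation}\label{eq:operators}
 (U_cp)(x)=p(x+c),\qquad
 (Bp)(x)=\frac12\sum_{j=0}^m\binom mjp\Bigl(\frac{x-j}2\Bigr).
\end{equation}
The $m$th differences of $p$ vanish, so even and odd $j$ contribute equally to the last sum. This gives $(\mathsf Sp)(n)=(-1)^n(Bp)(n)$, the polynomial reproduction property familiar from spline subdivision. Since $U_1B=BU_{1/2}$, it follows that
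\begin{equation}\label{eq:factorization}
 A_0=DB,\qquad A_1=-DU_1B,\qquad
 A_0^{-1}A_1=-U_{1/2},\qquad A_1A_0^{-1}=-DU_1D .
\end{equation}
The inverses exist because $B$ is triangular in the monomial basis, with diagonal entries $2^{m-1},\ldots,2,1$. In particular,
\begin{equation}\label{eq:determinant}
 |\det A_0|=|\det A_1|=2^{m(m-1)/2},
\end{equation}
and $V(h)\ne0$ for every $h\ge0$.

\subsection{Irreducibility and contraction}

A semigroup $\Gamma\subset\mathrm{GL}_m(\R)$ is \emph{strongly irreducible} if it permutes no nonempty finite family of proper nonzero subspaces. It is \emph{proximal} if $g_i/\|g_i\|$ tends to a matrix of rank one for some sequence $g_i\in\Gamma$. The Zariski closure of $\Gamma$ in $\mathrm{GL}_m(\R)$ is a group. By a theorem of Gol'dsheid and Margulis \cite{GM}, a strongly irreducible semigroup is proximal whenever its Zariski closure is proximal; see also \cite[Chapter 6]{BQ}.

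\begin{lemma}\label{lem:irreducible}
The semigroup $\Gamma$ generated by $A_0,A_1$ is strongly irreducible and proximal. The same holds for its transpose.
\end{lemma}

\begin{proof}
Let $\mathcal P_j$ be the space of polynomials of degree less than $j$. For $c\ne0$, the operator $U_c-1$ lowers the degree of a nonconstant polynomial by exactly one. Hence the spaces $\mathcal P_j$ are the only invariant subspaces of $U_c$.

Suppose that $\Gamma$ permutes a finite family containing a subspace $W$ of dimension $j$, where $0<j<m$. By \eqref{eq:factorization}, $W$ is invariant under a positive power of $U_{1/2}$ and under a positive power of $DU_1D$. Therefore $W=\mathcal P_j=DW$. The image under $D$ of the constant polynomial $1$ then has degree at most $m-2$. This is impossible, since it alternates in sign at $m$ points.

The Zariski closure of $\Gamma$ contains $U_n$ for every integer $n$, and $n^{1-m}U_n$ tends to a matrix of rank one as $n\to\infty$. Thus $\Gamma$ is proximal. The assertions for the transpose follow by taking orthogonal complements and transposed limits.
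\end{proof}

Let $\Sph$ be the Euclidean unit sphere in $\R^m$. For $x,y\in\Sph$ and invertible $g$, write
\[
 g\cdot x=\frac{gx}{\|gx\|},\qquad d(x,y)=\min\{\|x-y\|,\|x+y\|\}.
\]
The function $d$ is comparable to the usual distance on projective space. We quote three results for any pair $A_0,A_1\in\mathrm{GL}_m(\R)$ that generates a strongly irreducible proximal semigroup. By Lemma~\ref{lem:irreducible}, they apply to our matrices and to their transposes.

Le Page's contraction theorem \cite[Part A, Chapter V]{BL} gives $0<\alpha\le1$ and $0<\rho<1$ such that
\begin{equation}\label{eq:contraction}
 \E\,d(M_k\cdot x,M_k\cdot y)^\alpha\ll\rho^k\,d(x,y)^\alpha
 \qquad(k\ge0,\ x,y\in\Sph).
\end{equation}
There is a unique stationary probability measure on projective space. Its symmetric lift $\nu$ to $\Sph$ satisfies $\int\E\psi(M_k\cdot x)\,d\nu(x)=\int\psi\,d\nu$ for continuous $\psi$. Guivarc'h's regularity theorem \cite[Theorem 14.1]{BQ} gives $\kappa>0$ such that
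\begin{equation}\label{eq:regularity}
 \nu\{x:|\langle\xi,x\rangle|\le\tau\}\ll\tau^\kappa\qquad(\xi\in\Sph,\ \tau>0).
\end{equation}
Finally, the central limit theorem \cite[Theorem 1.1]{BQclt} gives $\lambda\in\R$ and $\varsigma>0$ such that, in distribution,
\begin{equation}\label{eq:clt}
 \frac{\log\|M_k\|-k\lambda}{\varsigma\sqrt k}\longrightarrow\mathcal N(0,1).
\end{equation}
Furstenberg's theorem \cite{Furstenberg} states that the exponent $\lambda$ is positive for an unbounded strongly irreducible semigroup with determinants $\pm1$. After rescaling by \eqref{eq:determinant}, it yields
\begin{equation}\label{eq:furstenberg}
 \lambda>\tfrac12(m-1)\log2 .
\end{equation}

\subsection{The telescoping identity}

\begin{lemma}\label{lem:telescoping}
Uniformly for $x\in\R^m$, $k\ge1$, and $0\le a<b<2^k$,
\begin{equation}\label{eq:telescoping}
 \Bigl\|\sum_{a<n\le b}M_k(n)x\Bigr\|\ll\|M_k(a)x\|+\|M_k(b)x\|.
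\end{equation}
\end{lemma}

\begin{proof}
Choose a finitely supported sequence $u_0$ with $V_{u_0}(0)=x$, and put $u=\mathsf S^{k-1}u_0$. Then $V_{\mathsf Su}(n)=M_k(n)x$ for $0\le n<2^k$. Define $w$ by $w(z)=(1-z)^{m-1}u(z^2)$. We have $(\mathsf Su)(n)=w(n)-w(n-1)$, so the sum in \eqref{eq:telescoping} equals $V_w(b)-V_w(a)$.

As in \eqref{eq:digit-step}, there are matrices $C_0,C_1$, depending only on $m$, with $V_w(2n+\epsilon)=C_\epsilon V_u(n)$. Consequently,
\[
 V_w(2n+\epsilon)=C_\epsilon A_\epsilon^{-1}V_{\mathsf Su}(2n+\epsilon).
\]
Thus $\|V_w(n)\|\ll\|V_{\mathsf Su}(n)\|$ for every $n$, which proves the lemma.
\end{proof}

\section{The twisted averages}\label{sec:twisted}

Let $\mathcal H$ be the space of odd functions $\varphi:\Sph\to\mathbb C$ with finite norm
\[
 \|\varphi\|_{\mathcal H}=\|\varphi\|_\infty+[\varphi],\qquad
 [\varphi]=\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{\|x-y\|^\alpha}.
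\]
For $\theta\in\R/\mathbb Z$, define
\begin{equation}\label{eq:twisted}
 T_{k,\theta}\varphi(x)=2^{-k}\sum_{0\le a<2^k}e(a\theta)\varphi(M_k(a)\cdot x).
\end{equation}
These operators do not increase the supremum norm. The relation $M_{k+l}(a+2^kb)=M_k(a)M_l(b)$ gives
\begin{equation}\label{eq:composition}
 T_{k+l,\theta}=T_{l,2^k\theta}\,T_{k,\theta}.
\end{equation}

\subsection{Separation on the sphere}

Projective contraction still allows two nearby points of $\Sph$ to be carried to nearly opposite points. The last estimate below bounds the probability of this event.

\begin{lemma}\label{lem:sphere}
The following bounds are uniform in $k\ge0$ and $x,y,\xi\in\Sph$. If $|\psi(x_1)-\psi(x_2)|\le K\,d(x_1,x_2)^\alpha$ on $\Sph$, then
\begin{equation}\label{eq:even-average}
 \Bigl|\E\psi(M_k\cdot x)-\int\psi\,d\nu\Bigr|\ll K\rho^k .
\end{equation}
Moreover,
\begin{gather}
 \Prob\bigl(|\langle\xi,M_k\cdot x\rangle|\le\tau\bigr)\ll\tau^\kappa+\rho^k/\tau
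 \qquad(0<\tau\le1),\label{eq:small-ball}\\
 \Prob\bigl(\langle M_kx,M_ky\rangle<0\bigr)\ll\|x-y\|^\alpha.\label{eq:separation}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:even-average}, integrate \eqref{eq:contraction} against $d\nu(y)$ and use stationarity. For \eqref{eq:small-ball}, apply \eqref{eq:even-average} to
\[
 \psi(x)=\min\bigl\{1,\max\{0,\,2-|\langle\xi,x\rangle|/\tau\}\bigr\}.
\]
Here $K\ll1/\tau$, and $\int\psi\,d\nu\ll\tau^\kappa$ by \eqref{eq:regularity}.

The last bound is trivial if $\langle x,y\rangle<0$. Otherwise, let $x_j,y_j\in\Sph$ be the images of $x,y$ after $j$ factors have acted. Let $K_0$ be a Lipschitz constant for the actions of $A_0$ and $A_1$ on $\Sph$. On the event in \eqref{eq:separation}, some $j$ satisfies $\langle x_j,y_j\rangle\ge0>\langle x_{j+1},y_{j+1}\rangle$. Then $\|x_{j+1}-y_{j+1}\|>1$, and so
\[
 d(x_j,y_j)=\|x_j-y_j\|>1/K_0 .
\]
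By \eqref{eq:contraction} and Markov's inequality, this has probability $O(\rho^j\|x-y\|^\alpha)$. Summation over $j$ completes the proof.
\end{proof}

Put $\|\varphi\|_\nu^2=\int|\varphi|^2\,d\nu$. Splitting according to the event in \eqref{eq:separation} gives the first of the following inequalities. Applying \eqref{eq:even-average} to the even function $|\varphi|$ gives the second:
\begin{equation}\label{eq:two-inequalities}
 [T_{k,\theta}\varphi]\ll\rho^k[\varphi]+\|\varphi\|_\infty,\qquad
 \|T_{k,\theta}\varphi\|_\infty\ll\|\varphi\|_\nu+\rho^k[\varphi].
\end{equation}
In particular, the operators $T_{k,\theta}$ are uniformly bounded on $\mathcal H$. Stationarity and the parallelogram law also give
\begin{equation}\label{eq:energy}
 \|\varphi\|_\nu^2-\|T_{1,\theta}\varphi\|_\nu^2
 =\frac14\int\bigl|\varphi(A_0\cdot x)-e(\theta)\varphi(A_1\cdot x)\bigr|^2\,d\nu(x).
\end{equation}

\subsection{Exclusion of an invariant sign}

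\begin{lemma}\label{lem:decay}
As $k\to\infty$,
\[
 \beta_k:=\sup_\theta\ \sup_{\|\varphi\|_{\mathcal H}\le1}\|T_{k,\theta}\varphi\|_\nu\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:composition} and \eqref{eq:energy}, $\|T_{k,\theta}\varphi\|_\nu$ is nonincreasing in $k$. Suppose that $\beta_k>\beta>0$ for every $k$.

\paragraph{A chain with no loss.}
For each $l\ge1$, choose $\theta$ and $\varphi$ with $\|\varphi\|_{\mathcal H}\le1$ and $\|T_{l^2,\theta}\varphi\|_\nu>\beta$. Some $i\in\{l,2l,\ldots,l^2\}$ satisfies
\[
 \|T_{i-l,\theta}\varphi\|_\nu^2-\|T_{i,\theta}\varphi\|_\nu^2\le1/l .
\]
For $0\le j<l$, consider the function $T_{i-j,\theta}\varphi$ and the frequency $2^{i-j-1}\theta$. These functions are bounded in $\mathcal H$. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence of $l$ along which, for every fixed $j$, the functions converge uniformly and the frequencies converge. Their limits satisfy
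\begin{equation}\label{eq:chain}
 \varphi_j=T_{1,\theta_j}\varphi_{j+1},\qquad \theta_j=2\theta_{j+1},\qquad
 \|\varphi_j\|_{\mathcal H}\ll1,\qquad \|\varphi_j\|_\nu=\|\varphi_0\|_\nu\ge\beta .
\end{equation}
The support $\mathcal X$ of $\nu$ is symmetric, and both matrices map it into itself. By \eqref{eq:energy}, \eqref{eq:chain}, and continuity,
\begin{equation}\label{eq:rigid}
 \varphi_j(x)=e(\epsilon\theta_j)\varphi_{j+1}(A_\epsilon\cdot x)
 \qquad(x\in\mathcal X,\ \epsilon=0,1,\ j\ge0).
\end{equation}

\paragraph{Removal of the frequency.}
Iterate \eqref{eq:rigid} along a word of length $k$. The accumulated factor has modulus one and does not depend on $x$. Since $\varphi_{j+k}^2$ is even, averaging over the words gives
\[
 |\varphi_j(x)^2-\varphi_j(y)^2|\ll\E\,d(M_k\cdot x,M_k\cdot y)^\alpha\ll\rho^k
 \qquad(x,y\in\mathcal X).
\]
Hence $\varphi_j^2$ is a nonzero constant on $\mathcal X$. The case $\epsilon=0$ of \eqref{eq:rigid} shows that this constant, say $c^2$, does not depend on $j$. The case $\epsilon=1$ then gives $2\theta_j=0$ for every $j$. Therefore $\theta_j=2\theta_{j+1}=0$.

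The functions $s_j=\varphi_j/c$ are odd, take the values $\pm1$ on $\mathcal X$, and satisfy a common H\"older bound. Moreover,
\begin{equation}\label{eq:invariant-sign}
 s_j(x)=s_{j+k}(M_k(a)\cdot x)\qquad(x\in\mathcal X,\ 0\le a<2^k).
\end{equation}

\paragraph{Confinement to an orthant.}
Choose $g_i\in\Gamma$ such that $g_i/\|g_i\|$ tends to a map $x\mapsto\langle\xi,x\rangle z$ with $\xi,z\in\Sph$. Fix $h\in\Gamma$ and $j\ge0$. We claim that the linear form $x\mapsto\langle\xi,hx\rangle$ cannot take both strict signs on
\[
 \mathcal X_j^+=\{x\in\mathcal X:s_j(x)=1\}.
\]
Suppose that it is positive at $x\in\mathcal X_j^+$ and negative at $y\in\mathcal X_j^+$. Then $g_ih\cdot x$ and $-(g_ih\cdot y)$ both tend to $z$. If $g_ih$ is a word of length $k_i$, then \eqref{eq:invariant-sign} shows that $s_{j+k_i}$ takes the values $1$ and $-1$ at these two points. This contradicts the common H\"older bound.

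The common kernel of these forms, as $h$ ranges over $\Gamma$, is a proper $\Gamma$-invariant subspace. It is therefore zero, and we may choose a basis $\ell_1,\ldots,\ell_m$ of the dual space from among them. Each set $\mathcal X_j^+$ lies in one closed orthant of these coordinates. The norm $\|x\|_*=\sum_i|\ell_i(x)|$ is additive on each such orthant.

\paragraph{The contradiction.}
Take $x\in\mathcal X_0^+$ and put $y_n=\|M_k(n)x\|_*$. By \eqref{eq:invariant-sign}, the vectors $M_k(n)x$, $0\le n<2^k$, lie in one orthant. Lemma~\ref{lem:telescoping} therefore gives
\[
 \sum_{a<n\le b}y_n\le C(y_a+y_b)\qquad(0\le a<b<2^k),
\]
with $C$ independent of $k$. Put $n_0=2^{k-1}$ and $Y_r=\sum_{|n-n_0|\le r}y_n$. Taking $a=n_0-r-1$ and $b=n_0+r+1$, we find $Y_r\le C(Y_{r+1}-Y_r)$ for $0\le r\le n_0-2$. Hence
\[
 Y_{n_0-1}\ge(1+1/C)^{2^{k-1}-1}\,y_{n_0}.
\]
On the other hand, invertibility of $A_0,A_1$ gives $K^{-k}\le y_n\le K^k$ for a constant $K$. Thus $Y_{n_0-1}/y_{n_0}\le(2K^2)^k$. The two bounds are incompatible for large $k$.
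\end{proof}

\subsection{The resulting bounds}

\begin{proposition}\label{prop:fourier}
There is $\rho_1\in[\rho,1)$ such that, uniformly in $\theta$,
\begin{equation}\label{eq:gap}
 \|T_{k,\theta}\varphi\|_{\mathcal H}\ll\rho_1^k\|\varphi\|_{\mathcal H}.
\end{equation}
The two estimates \eqref{eq:main-fourier} hold for some $0<\delta<1$.
\end{proposition}

\begin{proof}
Let $\|\varphi\|_{\mathcal H}\le1$. From \eqref{eq:composition} and \eqref{eq:two-inequalities} we obtain, in succession,
\[
 \|T_{2k,\theta}\varphi\|_\infty\ll\beta_k+\rho^k,\qquad
 \|T_{3k,\theta}\varphi\|_{\mathcal H}\ll\beta_k+\rho^k .
\]
By Lemma~\ref{lem:decay}, there is $k_0$ such that every $T_{k_0,\theta}$ has operator norm at most $1/2$. Iterating \eqref{eq:composition} proves \eqref{eq:gap}.

Let $x_0$ denote the first coordinate of $x$. The odd function
\[
 \varphi(x)=\max\{-1,\min\{1,x_0/\tau\}\}
\]
has norm $O(1/\tau)$, and equals $\sgn x_0$ when $|x_0|>\tau$. Apply \eqref{eq:gap} and \eqref{eq:small-ball} at the point $V(h)/\|V(h)\|$. In view of \eqref{eq:block},
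\[
 2^{-k}\Bigl|\sum_{0\le a<2^k}e(a\theta)\sgn t_m(2^kh+a)\Bigr|
 +\Prob\bigl(t_m(2^kh+a)=0\bigr)\ll\frac{\rho_1^k}\tau+\tau^\kappa .
\]
For $\tau=\rho_1^{k/2}$, the right side is $O(2^{-\delta k})$ with some $0<\delta<1$. This proves \eqref{eq:main-fourier} for every dyadic block $[2^kh,2^k(h+1))$. An arbitrary interval is a disjoint union of dyadic blocks, with at most two of each length. Summing the bounds gives the general case.
\end{proof}

\section{The bilinear sums}\label{sec:bilinear}

Write $f(n)=\sgn t_m(n)$. By orthogonality of additive characters, Proposition~\ref{prop:fourier} implies
\begin{equation}\label{eq:type-one}
 \sum_{\substack{n\in I\\n\equiv r\ (\mathrm{mod}\ q)}}f(n)e(n\theta)\ll|I|^{1-\delta},
\end{equation}
uniformly in $q$, $r$, and $\theta$. The purpose of this section is the following estimate.

\begin{proposition}\label{prop:bilinear}
There is $\delta_1>0$ with the following property. If $2\le X\le Y$ are powers of two and $|x_a|,|y_b|\le1$, then, uniformly in $\theta$,
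\begin{equation}\label{eq:bilinear}
 \sum_{X<a\le2X}\ \sum_{Y<b\le2Y}x_ay_b\,f(ab)e(ab\theta)\ll X^{1-\delta_1}Y(\log Y)^2 .
\end{equation}
\end{proposition}

\subsection{Separation of the digits}

For $l\ge1$ and $w\ge0$, put $\omega_l(w)=1$ if $\langle V(w),V(w\bmod2^l)\rangle\ge0$, and $\omega_l(w)=-1$ otherwise.

\begin{lemma}\label{lem:cut}
There is $0<\eta\le\min\{\delta,1/2\}$ such that, for all $u\ge0$ and $l\ge1$, the identity
\begin{equation}\label{eq:cut}
 f(n)=f(n\bmod2^{u+l})\,\omega_l(\lfloor n/2^u\rfloor)
\end{equation}
holds outside a proportion $O(2^{-\eta l})$ of every dyadic block of length $2^{u+l}$.
\end{lemma}

\begin{proof}
Write $n=2^uw+a$ and $w=2^lh+b$, where $h$ is fixed and $a<2^u$, $b<2^l$ are independent and uniform. Put
\[
 x=\frac{V(w)}{\|V(w)\|},\qquad y=\omega_l(w)\frac{V(b)}{\|V(b)\|},\qquad
 x'=M_u(a)\cdot x,\qquad y'=M_u(a)\cdot y .
\]
The two sides of \eqref{eq:cut} are $\sgn x'_0$ and $\sgn y'_0$. By the choice of sign, $\|x-y\|=d(x,y)$. Since $V(w)=M_l(b)V(h)$ and $V(b)=M_l(b)V(0)$, inequality \eqref{eq:contraction} gives $\E\|x-y\|^\alpha\ll\rho^l$. Now condition on $b$ and apply \eqref{eq:contraction} and \eqref{eq:separation} to $M_u(a)$. The result is
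\[
 \E\|x'-y'\|^\alpha\ll\E\|x-y\|^\alpha\ll\rho^l .
\]
The two signs agree when $|x'_0|>\tau\ge\|x'-y'\|$. By \eqref{eq:small-ball}, with $k=u+l$, and Markov's inequality, this condition fails with probability $O(\tau^\kappa+\rho^l/\tau)$. Take $\tau=\rho^{l/2}$.
\end{proof}

We apply the lemma at two positions. The proposition is trivial for bounded $X$, so assume that $X$ is large. Set
\begin{equation}\label{eq:parameters}
 \begin{gathered}
 k=\Bigl\lfloor\frac{\log_2X}{20}\Bigr\rfloor,\qquad
 l=\Bigl\lfloor\frac{\delta k}5\Bigr\rfloor,\qquad
 R=2^k,\qquad S=2^l,\qquad \mathcal L=\log Y,\\
 2^u=X/S^2,\qquad 2^v=XRS,\qquad P=2^{u+l},\qquad Q=2^{v+l},\\
 J=Q/2^u=RS^4,\qquad H=JS .
 \end{gathered}
\end{equation}
These parameters satisfy
\begin{equation}\label{eq:parameter-bounds}
 X^{\delta/100}\ll S\le R^{\delta/5},\qquad H\le X^{1/10},\qquad X\le Q\le XH,\qquad SP=X .
\end{equation}
For $0\le w<J$, put $g(w)=f(w)f(w\bmod2^l)$. Lemma~\ref{lem:cut} at position zero, together with the bound for zero coefficients, shows that $g(w)=\omega_l(w)$ outside a proportion $O(S^{-\eta})$ of these $w$.

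Let $G$ be the function of period one that equals $g(w)$ on $[w/J,(w+1)/J)$. Its Fej\'er mean
\[
 G_H(t)=\sum_{|h|<H}c_he(ht)
\]
is real and satisfies $|G_H|\le1$. Also $|c_h|\le J^{-1}|\sum_{w<J}g(w)e(-hw/J)|$. Split this sum into classes modulo $S$ and use \eqref{eq:type-one}. We obtain $|c_h|\ll SJ^{-\delta}\le S^{-4}$. Parseval's identity now gives
\begin{equation}\label{eq:fourth-moment}
 \sum_h|c_h|^4\ll S^{-8}.
\end{equation}

At distance at least $J^{-1}S^{-1/2}$ from the multiples of $1/J$, the tail bound for the Fej\'er kernel gives $|G-G_H|\ll S^{-1/2}$. The remaining points form a proportion $O(S^{-1/2})$ of the fractions $n/Q$. Apply \eqref{eq:cut} to $n$ at position $v$, and then to $n\bmod Q$ at position $u$. Combining these approximations yields
\begin{equation}\label{eq:three-factors}
 f(n)=f_1(n)\,G_H(n/Q)\,\omega_l(\lfloor n/2^v\rfloor)+E(n),\qquad
 |E(n)|\le2,\qquad \sum_{n\le4XY}|E(n)|\ll XYS^{-\eta}.
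\end{equation}
Here $f_1(n)$ is $f(n\bmod P)$ with its zero values replaced by $1$. Thus $f_1$ has period $P$ and takes the values $\pm1$.

Let $\tau_2$ be the divisor function. The Cauchy--Schwarz inequality and the bound $\sum_{n\le4XY}\tau_2(n)^2\ll XY\mathcal L^3$ show that every bounded function $F$ satisfies
\begin{equation}\label{eq:divisor}
 \frac1{XY}\sum_{a,b}|F(ab)|\ll
 \mathcal L^{3/2}\Bigl(\frac1{XY}\sum_{n\le4XY}|F(n)|\Bigr)^{1/2}.
\end{equation}
Here and below, $a$ and $b$ have the ranges in \eqref{eq:bilinear}. In particular, $E$ contributes $O(XYS^{-\eta/2}\mathcal L^{3/2})$ to that sum.

\subsection{The two differencing steps}

We use van der Corput's inequality in the following form. If $z_n$ is supported on $N$ consecutive integers and $K,p$ are positive integers with $Kp\le N$, then
\begin{equation}\label{eq:vdc}
 \Bigl|\sum_nz_n\Bigr|^2\le\frac{2N}K\sum_{|s|<K}\Bigl(1-\frac{|s|}K\Bigr)\sum_nz_{n+sp}\overline{z_n}.
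\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:bilinear}]
Let $\Phi(n)=(f(n)-E(n))e(n\theta)$ and $\Sigma=(XY)^{-1}|\sum_{a,b}x_ay_b\Phi(ab)|$. Apply Cauchy--Schwarz in $a$, and then \eqref{eq:vdc} in $b$ with $K=R$ and $p=1$. This gives
\[
 \Sigma^2\ll\frac1R+\frac1{RXY}\sum_{1\le r<R}\sum_b
 \Bigl|\sum_a\Phi(a(b+r))\overline{\Phi(ab)}\Bigr| .
\]
The two factors $\omega_l$ cancel unless $ab\bmod2^v\ge2^v-2XR$. The integers with this property have density $2/S$. By \eqref{eq:divisor}, deleting the factors $\omega_l$ costs $O(S^{-1/2}\mathcal L^{3/2})$.

Next apply Cauchy--Schwarz in $(r,b)$, and then \eqref{eq:vdc} in $a$ with $K=S$ and $p=P$. We sum over $b$ before taking absolute values. The factors $f_1$ cancel by periodicity, and the additive twist leaves only the constant $e(rsP\theta)$. Hence
\begin{equation}\label{eq:second-difference}
 \Sigma^4\ll\frac{\mathcal L^3}S+\max_{1\le s<S}\frac1R\sum_{1\le r<R}|W(r,s)|,
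\end{equation}
where, with $a$ restricted to $X<a\le2X-sP$,
\[
 W(r,s)=\frac1{XY}\sum_{a,b}
 G_H\Bigl(\frac{ab}Q\Bigr)G_H\Bigl(\frac{a(b+r)}Q\Bigr)
 G_H\Bigl(\frac{(a+sP)b}Q\Bigr)G_H\Bigl(\frac{(a+sP)(b+r)}Q\Bigr).
\]
Expand the four factors, in this order, with frequencies $h_0,h_1,h_2,h_3$. The phase is
\begin{equation}\label{eq:phase}
 \frac{hab+j_1ra+j_2sPb+h_3rsP}Q,\qquad
 h=h_0+h_1+h_2+h_3,\quad j_1=h_1+h_3,\quad j_2=h_2+h_3 .
\end{equation}

\paragraph{The terms with $h\ne0$.}
Since $X\le Q$, the integer $ha+j_2sP$ meets each class modulo $Q$ at most $|h|\le4H$ times as $a$ varies. Summing the geometric series in $b$ bounds the normalized exponential sum by
\[
 O\Bigl(\frac{H(Y+Q\log Q)}{XY}\Bigr)=O\Bigl(\frac{H^2\mathcal L}X\Bigr).
\]
There are $O(H^4)$ quadruples, each with coefficient of modulus at most one. By \eqref{eq:parameter-bounds}, their total contribution to $W(r,s)$ is $O(X^{-2/5}\mathcal L)$.

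\paragraph{The terms with $h=0$.}
For fixed $j_1,j_2$, the quadruple is determined by $h_3$. H\"older's inequality and \eqref{eq:fourth-moment} give
\[
 \sum_{h_3}|c_{h_3-j_1-j_2}\,c_{j_1-h_3}\,c_{j_2-h_3}\,c_{h_3}|\ll S^{-8}.
\]
The sums over $a$ and $b$ now separate. Since $|j_1r|\le2HR\le Q/2$ and $Q/X=RS^2$,
\[
 \frac1R\sum_{1\le r<R}\ \sum_{|j_1|\le2H}\frac1X\Bigl|\sum_ae\Bigl(\frac{j_1ra}Q\Bigr)\Bigr|
 \ll1+\sum_{1\le r<R}\ \sum_{1\le j_1\le2H}\frac{S^2}{j_1r}\ll S^2\mathcal L^2 .
\]
Also $Q/P=H/S^2$. The number of $|j_2|\le2H$ for which $Q/P$ divides $j_2s$ is therefore $O(sS^2)$. For every other $j_2$, the sum over $b$ is $O(H)$. Consequently,
\[
 \sum_{|j_2|\le2H}\frac1Y\Bigl|\sum_be\Bigl(\frac{j_2sPb}Q\Bigr)\Bigr|\ll S^3+\frac{H^2}Y\ll S^3 .
\]
After averaging over $r$, the terms with $h=0$ contribute $O(S^{-3}\mathcal L^2)$.

Substitution in \eqref{eq:second-difference} gives $\Sigma^4\ll\mathcal L^3/S$. Adding the contribution of $E$ and using \eqref{eq:parameter-bounds}, we obtain \eqref{eq:bilinear} with $\delta_1=\eta\delta/200$.
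\end{proof}

\section{Primes, sizes, and completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:primes}]
Proposition~\ref{prop:fourier} contains \eqref{eq:main-fourier}. Away from the zeros of $t_m$, the indicator of $\pm t_m(n)>0$ is $(1\pm f(n))/2$. Thus \eqref{eq:main-count} follows from \eqref{eq:type-one} and the bound for the zeros.

For the primes, put $Z=N^{\delta/4}$, and let $\mu$ be the M\"obius function. Vaughan's identity \cite[Proposition 13.4]{IK} states that, for $n>Z$,
\begin{equation}\label{eq:vaughan}
 \Lambda(n)=\sum_{\substack{c\mid n\\c\le Z}}\mu(c)\log\frac nc
 -\sum_{\substack{ac\mid n\\a,c\le Z}}\Lambda(a)\mu(c)
 +\sum_{\substack{ab=n\\a,b>Z}}\Lambda(a)\sum_{\substack{c\mid b\\c>Z}}\mu(c).
\end{equation}
Multiply by $f(n)e(n\theta)$ and sum over $Z<n\le N$. The omitted initial range contributes $O(Z)$. By \eqref{eq:type-one} and partial summation, the first two terms contribute $O(Z^2N^{1-\delta}\log N)$.

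In the third term, remove the restriction $ab\le N$ by means of
\[
 \mathbf 1_{1\le n\le N}=\int_0^1e(n\phi)\sum_{1\le j\le N}e(-j\phi)\,d\phi .
\]
This changes only the frequency, and the Dirichlet kernel has $L^1$ norm $O(\log N)$. We need only the $O((\log N)^2)$ pairs of dyadic ranges with $XY\le N$ and $X,Y\ge Z/2$. For every fixed $\varepsilon>0$, the coefficients of $a$ and $b$ are $O_\varepsilon(N^{\varepsilon})$. Interchanging the variables if necessary, Proposition~\ref{prop:bilinear} bounds the third contribution by $O_\varepsilon(N^{1+3\varepsilon}Z^{-\delta_1})$. For sufficiently small $\varepsilon$, this proves \eqref{eq:prime-sum}.

Finally, average over the frequencies with denominator $q$, discard the higher prime powers, and remove the weight $\log p$ by partial summation. At most $O(N^{1-\delta})$ primes $p\le N$ have $t_m(p)=0$. After decreasing $\delta'$ if necessary, we obtain the asserted count.
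\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Put
\begin{equation}\label{eq:size-constants}
 \gamma_m=\frac\lambda{\log2},\qquad \sigma_m=\frac\varsigma{\sqrt{\log2}},\qquad
 l=\lfloor(\log N)^{1/4}\rfloor,\qquad k=\lfloor\log_2N\rfloor-2l .
\end{equation}
By \eqref{eq:furstenberg}, $\gamma_m>(m-1)/2$. Discarding $o(N)$ integers, we may divide $[0,N)$ into complete dyadic blocks of length $2^{k+l}$. Write
\[
 n=2^lh+a,\qquad h=2^kh'+b,\qquad 0\le a<2^l,\quad 0\le b<2^k,\quad 0\le h'<2^{l+1}.
\]

We first determine the distribution of $\|V(h)\|$. Since $h'$ has at most $l+1$ digits, $\log\|V(h')\|=O(l)$. Apply \eqref{eq:small-ball} to the transposed matrices, with $\tau=1/l$, with $\xi=V(h')/\|V(h')\|$, and with each coordinate vector $\mathbf e_i$ as starting point. For all but $o(2^k)$ values of $b$, uniformly in $h'$,
\[
 \|M_k(b)\xi\|\ge\max_i|\langle\xi,M_k(b)^{\mathsf T}\mathbf e_i\rangle|
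 \ge\frac1l\max_i\|M_k(b)^{\mathsf T}\mathbf e_i\|\ge\frac{\|M_k(b)\|}{l\sqrt m}.
\]
For these $b$ we have $\log\|V(h)\|=\log\|M_k(b)\|+O(l)$. As $l=o(\sqrt{\log N})$, it follows from \eqref{eq:clt} that
\begin{equation}\label{eq:vector-clt}
 \frac{\log\|V(h)\|-\gamma_m\log N}{\sigma_m\sqrt{\log N}}\longrightarrow\mathcal N(0,1)
\end{equation}
in distribution.

Now fix $h$ and let $a$ vary. By \eqref{eq:small-ball}, again with $\tau=1/l$,
\[
 \log|t_m(2^lh+a)|=\log\|V(h)\|+O(l)
\]
for all but $o(2^l)$ values of $a$. By \eqref{eq:main-count}, the prescribed residue and sign occur for a proportion $1/(2q)+o(1)$ of the values of $a$. Both statements are uniform in $h$. The limit law in \eqref{eq:vector-clt} is continuous, so the values of $h$ for which $\log\|V(h)\|$ lies within $O(l)$ of $\gamma_m\log N+y\sigma_m\sqrt{\log N}$ form a vanishing proportion. Averaging over the remaining $h$ proves \eqref{eq:size}.
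\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews}
G. E. Andrews, \emph{On a conjecture of Peter Borwein}, J. Symbolic Comput. \textbf{20} (1995), 487--501.

\bibitem{BQclt}
Y. Benoist and J.-F. Quint, \emph{Central limit theorem for linear groups}, Ann. Probab. \textbf{44} (2016), 1308--1340.

\bibitem{BQ}
Y. Benoist and J.-F. Quint, \emph{Random Walks on Reductive Groups}, Springer, Cham, 2016.

\bibitem{BDS}
S. Bettin, S. Drappeau, and L. Spiegelhofer, \emph{Statistical distribution of the Stern sequence}, Comment. Math. Helv. \textbf{94} (2019), 241--271.

\bibitem{BL}
P. Bougerol and J. Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, Boston, 1985.

\bibitem{Furstenberg}
H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. \textbf{108} (1963), 377--428.

\bibitem{GMU}
M. Gawron, P. Miska, and M. Ulas, \emph{Arithmetic properties of coefficients of power series expansion of $\prod_{n=0}^\infty(1-x^{2^n})^t$} (with an appendix by A. Schinzel), Monatsh. Math. \textbf{185} (2018), 307--360.

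\bibitem{Gelfond}
A. O. Gelfond, \emph{Sur les nombres qui ont des propri\'et\'es additives et multiplicatives donn\'ees}, Acta Arith. \textbf{13} (1968), 259--265.

\bibitem{GM}
I. Ya. Gol'dsheid and G. A. Margulis, \emph{Lyapunov indices of a product of random matrices}, Russian Math. Surveys \textbf{44} (1989), no.~5, 11--71.

\bibitem{GL}
Y. Guivarc'h and \'E. Le Page, \emph{Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016), 503--574.

\bibitem{IK}
H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, Providence, 2004.

\bibitem{MR1}
C. Mauduit and J. Rivat, \emph{Sur un probl\`eme de Gelfond: la somme des chiffres des nombres premiers}, Ann. of Math. (2) \textbf{171} (2010), 1591--1646.

\bibitem{MR2}
C. Mauduit and J. Rivat, \emph{Prime numbers along Rudin--Shapiro sequences}, J. Eur. Math. Soc. \textbf{17} (2015), 2595--2642.

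\bibitem{Shen}
Z. Shen, \emph{Powers of the Thue--Morse series: $2$-adic valuations and automatic odd parts}, arXiv:2609.16966, 2026.

\bibitem{Wang}
C. Wang, \emph{An analytic proof of the Borwein conjecture}, Adv. Math. \textbf{394} (2022), 108028.

\bibitem{YLH}
J. Yu, W. Lei, and S. Hong, \emph{Proof of the Gawron--Miska--Ulas conjecture concerning unboundedness of coefficients of power series expansion of $\prod_{n=0}^\infty(1-x^{2^n})^m$}, arXiv:2606.25825, 2026.

\end{thebibliography}
\end{document}
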